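# Exchange graphs and τ-tilting complexes of tame weakly symmetric algebras and their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Le classified the components of the support τ-tilting graph of a surface rigid algebra. When all arcs end at punctures, they also found the homotopy type of the τ-tilting complex and a finiteness criterion. We extend these results to every idempotent quotient of every tame weakly symmetric algebra, a class that contains all surface rigid algebras. For a connected algebra in this class, the exchange graph is disconnected exactly when the algebra is non-local and weakly symmetric with Cartan matrix of rank one. The τ-tilting complex is always contractible or a homotopy sphere. A tame weakly symmetric algebra is τ-tilting finite if and only if its Cartan matrix is nonsingular. The general theorems are proved without a geometric model.

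## 1. Introduction

Algebras are basic and finite-dimensional over an algebraically closed field $k$. "Tame" includes representation-finite. Presilting and silting complexes are two-term, and we identify them with τ-rigid and τ-tilting pairs [AIR]. For an algebra $A$, write

- $C_A$ for the Cartan matrix;
- $\Delta(A)$ for the simplicial complex whose faces are the basic presilting complexes;
- $\mathrm{EG}(A)$ for the exchange graph;
- $\mathcal F_A(U)$ for the subgraph of $\mathrm{EG}(A)$ on the completions of a face $U$.

### Previous results

Connectedness of the exchange graph was proved for gentle algebras in [FGLZ], and for partial triangulations connected to the boundary in [HZZ]. He and Le [HL] proved the following for the surface rigid algebra $A=\Lambda_{\mathbf R}$ of any partial tagged triangulation $\mathbf R$ of a surface with nonempty boundary.

- **(A)** If $A$ is connected, then $\mathcal F_A(U)$ is connected for $U\ne0$. The graph $\mathrm{EG}(A)$ is disconnected exactly when $A$ is non-local and weakly symmetric with $\operatorname{rank}C_A=1$. It then has two components.
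- **(B)** If all arcs of $\mathbf R$ end at punctures, then $|\Delta(A)|\simeq S^{\operatorname{rank}C_A-1}$.
- **(C)** Under the hypothesis of (B), $A$ is τ-tilting finite if and only if $C_A$ is positive definite.

They also obtain a sphere for Brauer graph algebras. For a general tame weakly symmetric algebra, they do so under the extra hypothesis that the vectors $C_A[X]$, with $X$ indecomposable presilting, form a bounded set [HL, Theorem 4.6].

Asai [As2] proved that a connected special biserial algebra has at most two exchange components. He also showed that the purely non-rigid region of a complete gentle algebra is a rational polyhedral cone.

A τ-tilting finite weakly symmetric algebra has positive definite Cartan matrix [Hi]. Besides (C), the converse was known for several tame families:

- Brauer graph algebras [AAC];
- algebras of dihedral, semidihedral and quaternion type [EJR];
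- weakly symmetric algebras of tubular type [AHMW];
- symmetric algebras of polynomial growth [MW].

### New results

**Definition.** Let $\mathcal S$ be the class of algebras $\Lambda/\Lambda e\Lambda$, where $\Lambda$ is tame and weakly symmetric and $e$ is an idempotent, possibly zero.

Every surface rigid algebra lies in $\mathcal S$ (Section 7). So do Brauer graph algebras, tame blocks of finite groups, and trivial extensions of Euclidean and tubular algebras. The class also contains the tame symmetric Jacobian algebras of closed surfaces [La, GLS] and their corner algebras.

**Theorem 1.** *Let $A\in\mathcal S$ be connected.*

1. *$\mathcal F_A(U)$ is connected for every basic presilting $U\neq0$.*
2. *$\mathrm{EG}(A)$ is disconnected if and only if $A$ is non-local and weakly symmetric with $\operatorname{rank}C_A=1$. It then has exactly two components, containing $A$ and $A[1]$ respectively.*

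Let $P_1,\dots,P_n$ be the indecomposable projective $A$-modules, $S_i$ their tops, and $\nu$ the Nakayama functor. Put $V_A=K_0(\operatorname{proj}A)\otimes\mathbb R=\mathbb R^n$. For $\theta\in V_A$ and a module $M$, put $\theta(M)=\sum_i\theta_i\dim\operatorname{Hom}(P_i,M)$. Let $R_0(A)\subseteq V_A$ be the purely non-rigid region, recalled in Section 2, and define
$$Z(A)=\{\theta\in V_A:\ \theta(P_i)=0\text{ for all }i,\ \text{ and }\theta_j=0\text{ whenever }\nu P_j\not\cong P_j\}.$$

**Theorem 2.** *Let $A\in\mathcal S$ have $n\ge1$ simple modules.*

1. *$R_0(A)$ is a convex rational polyhedral cone whose largest linear subspace is $Z(A)$. It equals*
$$\{\theta:\ \theta(M)\le\theta(\tau M)\text{ for all modules }M,\ \ \theta(\nu P_i)\ge0\text{ for all }i\}.$$
2. *If $R_0(A)=Z(A)$, then $|\Delta(A)|\simeq S^{\,n-1-\dim Z(A)}$. Otherwise $|\Delta(A)|$ is contractible.*
3. *Every link in $\Delta(A)$ is isomorphic to $\Delta(A')$ for some $A'\in\mathcal S$.*
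4. *If $A$ is tame and weakly symmetric, then $R_0(A)=\ker C_A$ and $|\Delta(A)|\simeq S^{\operatorname{rank}C_A-1}$.*

Part 4 removes the boundedness hypothesis from [HL, Theorem 4.6]. Part 2 extends (B) to all partial tagged triangulations (Corollary 7.2). A finite system of inequalities for $R_0(A)$ is given in (5.2).

**Theorem 3.**

1. *An algebra $A\in\mathcal S$ is τ-tilting infinite if and only if $R_0(A)\neq0$. In that case some lattice point lies outside the g-fan, and $A$ has infinitely many bricks of the same dimension.*
2. *For a tame weakly symmetric algebra $\Lambda$, the following are equivalent: $C_\Lambda$ is nonsingular; $C_\Lambda$ is positive definite; $\Lambda$ is τ-tilting finite; $\Lambda$ is silting-discrete.*

Part 1 proves Demonet's lattice point conjecture and the second brick-Brauer–Thrall conjecture for the class $\mathcal S$; see [MP] for these conjectures. For symmetric algebras in general, τ-tilting finiteness does not imply silting-discreteness [Ai].

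**Theorem 4.** *Let $\Lambda$ be connected, tame and weakly symmetric, and let $A=\Lambda/I$ for any ideal $I$. Every component of $\mathrm{EG}(A)$ contains $A$ or $A[1]$. The graph is connected if $\operatorname{rank}C_\Lambda\geq2$ or $I\not\subseteq\operatorname{rad}\Lambda$.*

Finite-dimensional special biserial algebras are quotients of symmetric special biserial algebras [WW], so Theorem 4 extends Asai's two-component theorem for them.

Section 8 shows that tameness cannot be weakened to density of the g-fan, and that Theorem 1(1) fails for arbitrary quotients. We do not extend the root-system description in [HL, Theorem C(2)].

### Method

The key new step is that $\dim\operatorname{End}(X)$ grows at most *linearly* in the g-vector of an indecomposable presilting complex $X$ over a tame weakly symmetric algebra. This dimension is also the value of the *quadratic* Cartan form on that g-vector. Hence the directions of long g-vectors approach the Cartan kernel.

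Uniform bounds on $\dim\operatorname{End}(X)$ were used in [EJR, Ai, HL], and a subquadratic growth condition for τ-rigid modules is discussed in [MP]. Our limiting argument refines that of [HL, Theorem 4.6].

## 2. Quoted results

For a two-term complex of projectives $X=(X^{-1}\to X^0)$, put
$$[X]=[X^0]-[X^{-1}],\qquad M_X=H^0(X),\qquad K_X=H^{-1}(\nu X).$$
If $X$ is the minimal projective presentation of $M$, then $K_X=\tau M$. We write $\|\cdot\|$ for the $\ell^1$-norm on $V_A$.

**(P1) Silting theory** [AIR, DIJ, As1]. Every basic presilting complex is a summand of a basic silting complex. The classes of the $n$ indecomposable summands of a basic silting complex form a basis of $\mathbb Z^n$. A presilting complex $X$ is determined by $[X]$. The two terms of its minimal representative have no common nonzero summand, and $\operatorname{Fac}M_X$ is a torsion class.

The cones spanned by the classes of the summands of presilting complexes form the *g-fan*. This fan is complete if and only if $A$ is τ-tilting finite.

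**(P2) Hom formulas** [HL, Lemma 4.1]. For two-term complexes $X,Y$ and a module $L$,
$$\dim\operatorname{Hom}(X,Y[1])=\dim\operatorname{Hom}(M_Y,K_X),$$
$$[X](L)=\dim\operatorname{Hom}(M_X,L)-\dim\operatorname{Hom}(L,K_X).$$

**(P3) Neighbourhoods** [As2, §4], [HL, Lemmas 4.2 and 4.3]. Let $X$ be presilting. Let $N_X$ be the set of $\theta\in V_A$ that are positive on all nonzero quotients of $M_X$ and negative on all nonzero submodules of $K_X$. The corresponding weak inequalities define a closed convex cone $D_X$. The following hold.

- $[X]\in N_X$ and $N_X+D_X\subseteq N_X$.
- If $X\oplus Y$ is presilting, then $N_{X\oplus Y}=N_X\cap N_Y$ and $D_{X\oplus Y}=D_X\cap D_Y$.
- If $Y$ is two-term and $\operatorname{Hom}(X,Y[1])=0=\operatorname{Hom}(Y,X[1])$, then $[Y]\in D_X$.

The *purely non-rigid region* of Asai and Iyama is
$$R_0(A)=V_A\setminus\bigcup_{X\ne0\text{ presilting}}N_X .$$
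It meets the g-fan only in $0$. If $X\neq0$ is presilting, then $[X]\neq0$, so $M_X\oplus K_X\ne0$ by (P2). Therefore
$$\theta\in N_X\ \Longrightarrow\ \theta(M_X)>\theta(K_X).\tag{2.1}$$

**(P4) The nerve** [HL, Proposition 4.4]. The map $|\Delta(A)|\to V_A\setminus R_0(A)$ given by $\sum t_iX_i\mapsto\sum t_i[X_i]$ is a homotopy equivalence. This is the nerve theorem for the convex open sets $N_X$ with $X$ indecomposable.

**(P5) Reduction** [Ja], [AHIKM, Theorem 4.11]. Let $W$ be basic presilting with Bongartz completion $T$. Put $\Gamma=\operatorname{End}(T)$, and let $f\in\Gamma$ be the idempotent of $W$. The link of $W$ in $\Delta(A)$ is isomorphic to $\Delta(\Gamma/\Gamma f\Gamma)$. The module category of $\Gamma/\Gamma f\Gamma$ is equivalent to the wide subcategory
$$\{L:\operatorname{Hom}(M_W,L)=0=\operatorname{Hom}(L,K_W)\}.$$
In particular, the link of $eA$ is $\Delta(A/AeA)$.

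**(P6) Generic decomposition** (Derksen–Fei and Geiss–Labardini-Fragoso–Schröer; see [PY, Theorems 2.3 and 3.8]). Let $A$ be tame and $z\in\mathbb Z^n$. Then
$$z=\sum_i m_i[X_i]+\sum_j[Y_j],\qquad m_i\in\mathbb Z_{>0},$$
with no cancellation in any coordinate, where:

- the $X_i$ are indecomposable and $X=\bigoplus X_i$ is basic presilting;
- each $Y_j$ is the minimal projective presentation of a brick $M\cong\tau M$ belonging to a one-parameter family of bricks;
- $\operatorname{Hom}(X,Y_j[1])=0=\operatorname{Hom}(Y_j,X[1])$ for all $j$.

Moreover, the g-fan of a tame algebra is dense [PY, Theorem 4.1].

**(P7) Derived equivalence.** Over a weakly symmetric algebra $\Lambda$, two-term silting complexes are tilting, and every derived equivalent algebra is weakly symmetric [AD, Propositions 3.6 and 3.1]. Derived equivalent self-injective algebras are stably equivalent [Ric]. Stable equivalence preserves tameness [Kr]. Thus every algebra derived equivalent to a tame weakly symmetric algebra is tame and weakly symmetric.

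**(P8) Representation type.** Quotients and corner algebras $f\Gamma f$ of a tame algebra $\Gamma$ are tame [Er, I.4.7]. For $(b,c)\ne(0,0)$, the five-dimensional algebra
$$k\langle x,y\rangle\big/\big((x^2,\ bxy+cyx)+(x,y)^3\big)$$
is wild [Rin].

## 3. A linear bound for the Cartan form

**Lemma 3.1.** *If $E$ is a tame local algebra with radical $J$, then $\dim J^i/J^{i+1}\le2$ for all $i$.*

*Proof.* The algebra $k\langle x,y,z\rangle/(x,y,z)^2$ is wild, so $\dim J/J^2\le2$. The claim is clear if $\dim J/J^2\le1$. Assume that $J/J^2$ has basis $x,y$.

Suppose $\dim J^2/J^3\ge3$. Then $E/J^3\cong k\langle x,y\rangle/((r)+(x,y)^3)$ for one homogeneous quadratic element $r$, possibly zero. Since $k$ is algebraically closed, some nonzero linear form $\varphi$ on $kx\oplus ky$ satisfies $(\varphi\otimes\varphi)(r)=0$. Change basis so that $\varphi(x)=0$. Then $y^2$ does not occur in $r$, so $r$ lies in the span of $x^2$ and $bxy+cyx$ for some $(b,c)\neq(0,0)$. By (P8), $E$ has a wild quotient, a contradiction. Hence $\dim J^2/J^3\le2$.

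Order the words of each length in $x,y$ lexicographically. Call a word of length $i$ *normal* if its image in $J^i/J^{i+1}$ is not a linear combination of smaller words of length $i$. The normal words of length $i$ form a basis of $J^i/J^{i+1}$, and consecutive subwords of normal words are normal.

Up to interchanging the letters, the normal words of length two lie in one of the sets
$$\{xx,yy\},\qquad\{xy,yx\},\qquad\{xx,xy\},\qquad\{xx,yx\}.$$
For each of these sets and each $i\ge2$, exactly two words of length $i$ have all their consecutive length-two subwords in the set. ∎

In the rest of this section and in Sections 4 and 5, $\Lambda$ is tame and weakly symmetric. Put $C=C_\Lambda$ and $q(\theta)=\theta^tC\theta$. The matrix $C$ is symmetric, and $\ker C$ consists of the weights that vanish on all projective modules.

The functor $\nu$ is exact and preserves dimension vectors. Hence every two-term complex $X$ satisfies
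$$C[X]=\underline{\dim}\,M_X-\underline{\dim}\,K_X.\tag{3.1}$$
In particular, $\delta(M_X)=\delta(K_X)$ for all $\delta\in\ker C$.

If $X\oplus Y$ is presilting, it lies in $\operatorname{add}T$ for a tilting complex $T$, by (P1) and (P7). The Euler form then gives
$$[X]^tC[Y]=\dim\operatorname{Hom}(X,Y).\tag{3.2}$$

**Proposition 3.2.** *Every indecomposable presilting complex $X$ over $\Lambda$ satisfies*
$$q([X])\le 2(\dim\Lambda)\,\|[X]\|.$$

*Proof.* Complete $X$ to a basic silting complex $T$. By (P7), $\operatorname{End}(T)$ is tame. Its corner $E=\operatorname{End}(X)$ is therefore a tame local algebra.

Take $X$ minimal. By (P1),
$$d:=\dim(X^{-1}\oplus X^0)\le(\dim\Lambda)\|[X]\|.$$
A minimal complex has no nonzero contractible summand, so $X$ is indecomposable in the category of complexes. Its algebra $E'$ of chain endomorphisms is thus local.

The nilpotent ideal $\operatorname{rad}E'$ acts faithfully on the $d$-dimensional space $X^{-1}\oplus X^0$. Hence $(\operatorname{rad}E')^d=0$. Since $E$ is a quotient of $E'$, also $(\operatorname{rad}E)^d=0$. Lemma 3.1 gives $\dim E\le2d$, and (3.2) gives $q([X])=\dim E$. ∎

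## 4. Decomposition of real weights

Asai and Iyama decompose weights into a presilting part and a purely non-rigid part; see [As2]. We construct such a decomposition directly, with the second part in $\ker C$.

**Proposition 4.1.** *The form $q$ is positive semidefinite. Every $\theta\in V_\Lambda$ can be written as*
$$\theta=\sum_ja_j[U_j]+\delta,$$
*where the $U_j$ are indecomposable, $U=\bigoplus U_j$ is basic presilting (possibly zero), $a_j>0$, and $\delta\in\ker C\cap D_U$. Moreover, $\theta\in N_U$.*

*Proof.* First let $\theta$ be rational, and apply (P6) to a positive integral multiple of it. We have $C[Y_j]=0$ by (3.1), and $[Y_j]\in D_X$ by (P3). Dividing by the multiple gives a decomposition of the required form. Because there is no cancellation, it also satisfies
$$a_j\|[U_j]\|\le\|\theta\|\quad\text{for all }j.\tag{4.1}$$
By (3.2), $q(\theta)=\sum_{i,j}a_ia_j\dim\operatorname{Hom}(U_i,U_j)\geq0$. By continuity $q$ is positive semidefinite, as also observed in [Hi]. In particular, $q(v)=0$ implies $Cv=0$.

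Now let $\theta$ be arbitrary. Choose rational $\theta_m\to\theta$ and decompose them as above:
$$\theta_m=\sum_{j=1}^{s_m}v_{mj}+\delta_m,\qquad v_{mj}=a_{mj}[U_{mj}].$$
The numbers $s_m$ are bounded by (P1), and the vectors $v_{mj}$ are bounded by (4.1). Presilting complexes are determined by their classes. So, after passing to a subsequence, we may assume that:

- $s_m=s$ is constant;
- $v_{mj}\to v_j$ for each $j$, and $\delta_m\to\delta'\in\ker C$;
- for each $j$, either $U_{mj}=U_j$ is independent of $m$, or $\|[U_{mj}]\|\to\infty$.

Call $j$ *constant* or *escaping* accordingly.

If $j$ is escaping, then $a_{mj}\to0$ by (4.1). Proposition 3.2 gives
$$q(v_{mj})=a_{mj}^2\,q([U_{mj}])\le2(\dim\Lambda)\,a_{mj}\|v_{mj}\|\longrightarrow0 .$$
Thus $q(v_j)=0$, and so $v_j\in\ker C$.

If $j$ is constant, then $v_j=a_j[U_j]$ with $a_j\ge0$. Let $U$ be the direct sum of the $U_j$ with $j$ constant and $a_j>0$. Put
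$$\delta=\delta'+\sum_{j\text{ escaping}}v_j\ \in\ker C .$$
The complex $U$ is a summand of $\bigoplus_jU_{mj}$ for every $m$. By (P3), the closed convex cone $D_U$ contains every $\delta_m$ and every $v_{mj}$. Hence $\delta\in D_U$.

It remains to show $\theta\in N_U$. This is vacuous if $U=0$. Otherwise let $a>0$ be the smallest coefficient of a summand of $U$. Then $\theta\in a[U]+D_U\subseteq N_U$ by (P3). ∎

## 5. The purely non-rigid region

We first record how complexes pass to a quotient $B/I$ of an arbitrary algebra $B$. Let $\pi:V_B\to V_{B/I}$ be the coordinate projection. For a two-term complex $X$ over $B$, put $\bar X=X\otimes_BB/I$. Every two-term complex over $B/I$ has this form, and $[\bar X]=\pi[X]$.

Since $\nu_{B/I}(P\otimes_B B/I)\cong\operatorname{Hom}_B(B/I,\nu_BP)$ naturally in the projective module $P$, we have
$$M_{\bar X}=M_X/M_XI,\qquad K_{\bar X}=\{x\in K_X:xI=0\}.\tag{5.1}$$
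Consequently, if $X$ is presilting, then so is $\bar X$ by (P2), and $\pi(N_X)\subseteq N_{\bar X}$.

Now let $A=\Lambda/\Lambda e\Lambda$. Write $P=e\Lambda=\bigoplus_{i\in E}P_i$, where the $P_i$ are indecomposable projective $\Lambda$-modules. Identify $V_A$ with $\{\theta\in V_\Lambda:\theta_i=0\text{ for }i\in E\}$. Define
$$R_e=\{\delta\in\ker C:\ \delta(Q)\ge0\text{ for every quotient }Q\text{ of }P\}=\ker C\cap D_P.\tag{5.2}$$
The quotients of $P$ have finitely many dimension vectors, so $R_e$ is a convex rational polyhedral cone.

Any $\delta\in R_e$ is nonnegative on quotients of $P^r$, for every $r$. Since $\delta(P)=0$, it is nonpositive on submodules of $P^r$. For $i\in E$, weak symmetry makes $S_i$ both a quotient and a submodule of $P$, so $\delta_i=0$. Thus $R_e\subseteq V_A$.

**Proposition 5.1.** *We have*
$$R_0(A)=R_e=\{\theta\in V_A:\theta(M_Y)\le\theta(K_Y)\text{ for all two-term complexes }Y\text{ over }A\}.$$
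*Every element of $V_A$ is the sum of a point of the g-fan of $A$ and a point of $R_e$.*

*Proof.* Call the third set $R'$. By (2.1), $R'\subseteq R_0(A)$.

*Step 1: $R_e\subseteq R'$.* Let $\delta\in R_e$, and write $Y=\bar X$. By (5.1), the kernel of $M_X\to M_Y$ is $M_Xe\Lambda$, which is a quotient of some $P^r$. Hence $\delta(M_Y)\le\delta(M_X)$.

Also by (5.1), $K_Y$ is the largest submodule of $K_X$ with no composition factor $S_i$, $i\in E$. The socle of $K_X/K_Y$ therefore involves only the $S_i$ with $i\in E$. Since $P_i$ is the injective hull of $S_i$, the module $K_X/K_Y$ embeds in some $P^r$. Hence $\delta(K_X)\le\delta(K_Y)$. With (3.1), we obtain
$$\delta(M_Y)\le\delta(M_X)=\delta(K_X)\le\delta(K_Y).$$

*Step 2: $R_0(A)\subseteq R_e$.* Let $\eta\in V_A$ be arbitrary. Every nonzero quotient $Q$ of $P$ has $[P](Q)\ge1$. So $\theta=\eta+t[P]$ lies in $N_P$ for large $t$. Write $\theta=\sum a_j[U_j]+\delta$ as in Proposition 4.1, so that $\theta\in N_U$.

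We claim that $P$ is a summand of $U$. Let $P'$ be the torsion submodule of $P$ for the torsion class $\operatorname{Fac}M_U$, and put $Q=P/P'$. Then $\operatorname{Hom}(M_U,Q)=0$. Also $\operatorname{Hom}(Q,K_U)=0$: a nonzero image would have positive $\theta$-value as a quotient of $P$, and negative $\theta$-value as a submodule of $K_U$.

By (P2), $[U_j](Q)=0$ for every $j$. Since $\delta(P)=0$ and $\delta\in D_U$,
$$\theta(Q)=\delta(Q)=-\delta(P')\le0 .$$
As $\theta\in N_P$, this forces $Q=0$. So the projective module $P$ lies in $\operatorname{Fac}M_U$, and hence in $\operatorname{add}M_U$. Each $U_j$ is either a shifted projective or the minimal presentation of an indecomposable module. Thus each $P_i$ with $i\in E$ is one of the $U_j$, which proves the claim.

It follows that $\delta\in\ker C\cap D_P=R_e$. Applying $\pi$ gives
$$\eta=\sum_ja_j[\bar U_j]+\delta,\qquad\eta\in N_{\bar U}.$$
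The sum $\sum_j a_j[\bar U_j]$ lies in the cone of the presilting complex $\bar U$, which proves the last assertion of the proposition. If $\eta\in R_0(A)$, then $\bar U=0$, so $\eta=\delta\in R_e$. ∎

**Lemma 5.2.** *The largest linear subspace of $R_e$ is*
$$L=\{\delta\in\ker C:\ \delta_j=0\text{ whenever }S_j\text{ is a composition factor of }P\},$$
*and $L=Z(A)$.*

*Proof.* A weight $\delta\in\ker C$ lies in $R_e\cap(-R_e)$ exactly when it vanishes on all quotients of $P$. This is equivalent to vanishing on all composition factors of $P$, which gives the formula for $L$.

Suppose $S_j$ is not a composition factor of $P$. Since $C$ is symmetric, $P_j$ has no composition factor indexed by $E$. So $P_j$ is an $A$-module, and it is both the projective cover and the injective hull of $S_j$ over $A$. Moreover, for $\delta\in L$ and any $i$,
$$\delta(P_i\otimes_\Lambda A)=\delta(P_i)-\delta(P_ie\Lambda)=0,$$
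because $P_ie\Lambda\in\operatorname{Fac}P$. Hence $L\subseteq Z(A)$.

Conversely, let $F$ be a projective $A$-module with $\nu_AF\cong F$. Write $D$ for the $k$-dual. Nakayama duality gives isomorphisms, natural in the projective $A$-module $G$,
$$\operatorname{Hom}(F,\nu_AG)\cong D\operatorname{Hom}(G,F)\cong D\operatorname{Hom}(G,\nu_AF)\cong\operatorname{Hom}(F,G).$$
So for $\theta\in Z(A)$ and any two-term complex $Y$ over $A$, we have $\theta(K_Y)=\theta(H^{-1}Y)$. Therefore
$$\theta(M_Y)-\theta(K_Y)=\theta(Y^0)-\theta(Y^{-1})=0.$$
Proposition 5.1 gives $\pm\theta\in R_e$, so $\theta\in L$. ∎

### Proof of Theorem 2

(1) Up to homotopy, every two-term complex is the direct sum of a minimal projective presentation and a shifted projective. So (1) follows from Proposition 5.1 and Lemma 5.2.

(2) By (P4), $|\Delta(A)|\simeq V_A\setminus R_e$. If $R_e=Z(A)$, this is the complement of a proper linear subspace, which is homotopy equivalent to the stated sphere.

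Otherwise choose $v\in R_e$ with $-v\notin R_e$. If $(1-t)x-tv\in R_e$ for some $0\le t<1$, then adding $tv$ and rescaling gives $x\in R_e$. Hence $V_A\setminus R_e$ is star-shaped about $-v$, and so is contractible.

(3) By (P5), a link in $\Delta(A)$ is the link in $\Delta(\Lambda)$ of a face containing $e\Lambda$. It is therefore isomorphic to $\Delta(\Gamma/\Gamma f\Gamma)$, where $\Gamma$ is tame and weakly symmetric by (P7).

(4) Take $\Lambda=A$ and $e=0$. ∎

### Proof of Theorem 3

(1) If $R_0(A)=0$, Proposition 5.1 shows that the g-fan is complete, so $A$ is τ-tilting finite. Otherwise the rational cone $R_0(A)$ contains a nonzero lattice point $z$. This point lies outside the g-fan, so $A$ is τ-tilting infinite. The decomposition (P6) of $z$ must contain a term $[Y_j]$, which gives a one-parameter family of bricks.

(2) We have $R_0(\Lambda)=\ker C$, and $C$ is positive semidefinite. So the first three conditions are equivalent by (1). Silting-discreteness implies τ-tilting finiteness.

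Suppose $C$ is nonsingular. Every algebra derived equivalent to $\Lambda$ is tame and weakly symmetric with nonsingular Cartan matrix, and hence is τ-tilting finite. By the criterion of Aihara and Mizuno, $\Lambda$ is tilting-discrete; see [AD, Definition 3.7]. It is then silting-discrete by [AD, Proposition 3.8]. ∎

## 6. Exchange components

**Lemma 6.1.** *Let $\Lambda$ be connected, tame and weakly symmetric. If the link of a nonempty face of $\Delta(\Lambda)$ has dimension at least one, then it is connected.*

*Proof.* By (P5) and (P7), the link is $\Delta(A')$ with $A'=\Gamma/\Gamma f\Gamma$. Here $\Gamma$ is tame and weakly symmetric, $f\ne0$, and $A'$ has at least two simple modules. The algebra $\Gamma$ is connected, since it is derived equivalent to $\Lambda$. Let $E$ be the set of vertices of $f$.

Suppose $\Delta(A')$ is disconnected. By Theorem 2(2), $Z(A')$ is a hyperplane in $V_{A'}$.

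Since $\Gamma$ is connected and $C_\Gamma$ is symmetric, $f\Gamma$ has a composition factor $S_j$ with $j\notin E$. Lemma 5.2 gives $Z(A')\subseteq\{\theta\in V_{A'}:\theta_j=0\}$, so these two hyperplanes are equal.

Choose a vertex $l\notin E\cup\{j\}$. Then $[P_l]\in Z(A')\subseteq\ker C_\Gamma$. This is impossible, because the diagonal entries of $C_\Gamma$ are positive. ∎

The *facet graph* of a pure simplicial complex joins two facets when they share a face of codimension one. The graph $\mathcal F_A(U)$ is the facet graph of the link of $U$. We use a standard observation; compare [HL, Lemma 5.2].

$(*)$ *Let $\Sigma$ be pure of dimension at least one. If the link of every vertex has connected facet graph, then the components of the facet graph of $\Sigma$ correspond bijectively to those of $|\Sigma|$.*

Indeed, adjacent facets intersect. Conversely, any two facets in one component of $|\Sigma|$ are joined by a chain of facets in which consecutive members share a vertex. By hypothesis, facets sharing a vertex are joined in the facet graph.

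### Proof of Theorem 1

Write $A=\Lambda/\Lambda e\Lambda$. Since $A$ is connected, it is a quotient of one block of $\Lambda$. So we may assume that $\Lambda$ is connected.

We claim that
$$\mathcal F_\Lambda(W)\text{ is connected for every }W\ne0.\tag{6.1}$$
Use induction on the dimension of the link of $W$. The claim is trivial if the link is empty or zero-dimensional. Otherwise the link is connected by Lemma 6.1, and its vertex links have connected facet graphs by induction. Now $(*)$ gives the claim.

By (P5), $\mathcal F_A(U)\cong\mathcal F_\Lambda(W)$ for a face $W$ that is nonzero whenever $U\ne0$ or $e\ne0$. This proves (1). It also shows that $\mathrm{EG}(A)$ is connected if $e\ne0$.

Suppose $e=0$. If $A$ is local, then $\mathrm{EG}(A)$ is a single edge. Otherwise $(*)$, (P4) and Theorem 2(4) identify the components of $\mathrm{EG}(A)$ with those of $V_A\setminus\ker C_A$. There is one component if $\operatorname{rank}C_A\ge2$. If the rank is one there are two, and $[A]$ and $[A[1]]=-[A]$ lie in different ones.

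Finally, any weakly symmetric $A\in\mathcal S$ is tame, so it admits the presentation $\Lambda=A$, $e=0$. This gives the "if" direction of (2). ∎

### Proof of Theorem 4

Let $B$ be any tame algebra with quotient $A$. Send a basic silting complex $T$ over $B$ to the basic complex $\rho(T)$ with $\operatorname{add}\rho(T)=\operatorname{add}\bar T$. The classes of its summands span $V_A$, so $\rho(T)$ is silting. Clearly $\rho(B)=A$ and $\rho(B[1])=A[1]$.

If $T$ and $T'$ are adjacent, the classes of their common summands span a hyperplane of $V_B$. Its image in $V_A$ has codimension at most one. Hence $\rho(T)$ and $\rho(T')$ are equal or adjacent.

The map $\rho$ is surjective. Indeed, let $T''$ be basic silting over $A$. The preimage in $V_B$ of the interior of its cone is open and nonempty. By density (P6), it meets the cone of some silting complex $T$. So the cone of $\rho(T)$ meets the interior of the cone of $T''$, which forces $\rho(T)=T''$.

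Now take $B=\Lambda$ and apply Theorem 1. This proves the first assertion, and connectedness when $\operatorname{rank}C_\Lambda\ge2$.

If $I\not\subseteq\operatorname{rad}\Lambda$, then $I$ contains an idempotent $e\ne0$. Take $B=\Lambda/\Lambda e\Lambda$, whose exchange graph is connected by (6.1) and (P5). ∎

## 7. Surface rigid algebras

We use the conventions of [HL]. Let $\mathbf S=(S,\mathbf M,\mathbf P)$ be a marked surface with nonempty boundary, and $\mathbf R$ a partial tagged triangulation. Then $\Lambda_{\mathbf R}$ is the endomorphism algebra of the corresponding rigid object $X(\mathbf R)$ in the cluster category of $\mathbf S$.

For a partial tagged triangulation $\mathbf Q$ with all endpoints at punctures, let $B_{\mathbf Q}$ be its signed endpoint matrix. The $(p,\gamma)$-entry is the sum of the tags $\pm1$ of $\gamma$ at $p$. We quote two facts.

- For such a $\mathbf Q$, the algebra $\Lambda_{\mathbf Q}$ is tame and weakly symmetric, with Cartan matrix $B_{\mathbf Q}^tB_{\mathbf Q}$ [HL, Proposition 3.1 and Lemma B.4].
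- For any partial tagged triangulation $\mathbf N$, the category ${}^\perp X(\mathbf N)[1]/[\operatorname{add}X(\mathbf N)]$ is equivalent to the cluster category of the surface cut along $\mathbf N$. The equivalence sends each remaining compatible arc to the corresponding cut arc. This result of [HZZ] is stated in [HL, Proposition 2.4].

**Proposition 7.1.** *Every surface rigid algebra belongs to $\mathcal S$.*

*Proof.* Attach an annulus to each boundary component of $S$, and put one marked point on each new boundary component. Regard the points of $\mathbf M$ as punctures, and call the resulting marked surface $\mathbf S'$. Let $\mathbf N$ be the set of boundary segments of $\mathbf S$. Tag all ends at $\mathbf M$ plain.

A disc in $\mathbf S'$ whose boundary lies in $S$ is contained in $S$, because each attached annulus reaches the new boundary. Hence the enlargement creates no new isotopies between arcs, and no new monogons. Unpunctured monogons and digons and once-punctured monogons are excluded as surfaces. So the members of $\mathbf N$ are distinct tagged arcs of $\mathbf S'$.

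Thus $\mathbf Q=\mathbf R\sqcup\mathbf N$ is a partial tagged triangulation of $\mathbf S'$ with all endpoints at punctures. By the first quoted fact, $\Lambda_{\mathbf Q}$ is tame and weakly symmetric.

Cutting $\mathbf S'$ along $\mathbf N$ gives the disjoint union of $\mathbf S$ and the annuli, and returns the original arcs $\mathbf R$. Taking endomorphism algebras in the second quoted fact gives
$$\Lambda_{\mathbf R}\cong\Lambda_{\mathbf Q}/\Lambda_{\mathbf Q}e_{\mathbf N}\Lambda_{\mathbf Q},$$
where $e_{\mathbf N}$ is the idempotent of $X(\mathbf N)$. ∎

So Theorem 1 contains [HL, Theorem A]. Theorem 2 removes the endpoint restriction from [HL, Theorem B], as follows.

**Corollary 7.2.** *Let $\mathbf R\ne\varnothing$ be any partial tagged triangulation. Let $\mathbf R^{\mathrm p}\subseteq\mathbf R$ consist of the arcs with both ends at punctures, and put $z=\dim\ker B_{\mathbf R^{\mathrm p}}$.*

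*If the cone (5.2) for $(\Lambda_{\mathbf Q},e_{\mathbf N})$ is a linear subspace, then $|\Delta(\Lambda_{\mathbf R})|\simeq S^{|\mathbf R|-1-z}$. Otherwise $|\Delta(\Lambda_{\mathbf R})|$ is contractible.*

*If $z=0$, for instance if every arc has an endpoint on the boundary, then $|\Delta(\Lambda_{\mathbf R})|$ is contractible exactly when $\Lambda_{\mathbf R}$ is τ-tilting infinite.*

*Proof.* Every point of $\mathbf M$ is an endpoint of an arc in $\mathbf N$, and all tags there are plain. Since the Cartan matrix of $\Lambda_{\mathbf Q}$ is $B_{\mathbf Q}^tB_{\mathbf Q}$, the composition factors of $e_{\mathbf N}\Lambda_{\mathbf Q}$ are indexed by $\mathbf Q\setminus\mathbf R^{\mathrm p}$. Lemma 5.2 gives $Z(\Lambda_{\mathbf R})=\ker B_{\mathbf R^{\mathrm p}}$. Apply Theorems 2 and 3. ∎

## 8. Sharpness

Both examples use the following observation. Suppose $B$ has two simple modules, and its quiver has at least two arrows in each direction between them. Then $B$ has both Kronecker algebras as quotients. Their purely non-rigid regions are the rays through $\pm([P_1]-[P_2])$. By (5.1), $R_0(B)$ contains both rays, and hence a line separating $[B]$ from $-[B]$. By (P4), $\Delta(B)$ is disconnected, and therefore so is $\mathrm{EG}(B)$.

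**Example 8.1 (a dense g-fan does not suffice).** Let $B$ have two vertices, arrows $x,y$ in each direction, and relations $xy=yx$ and $x^3=y^3=0$. Each indecomposable projective has basis $x^ay^b$ with $0\le a,b\le2$. So $B$ is weakly symmetric, with
$$C_B=\begin{pmatrix}5&4\\4&5\end{pmatrix}.$$
The elements $x^2,xy,y^2$ are central. By [EJR, Theorem 11], $B$ has the same g-fan as the string algebra $B/\operatorname{rad}^2B$, so its g-fan is dense.

Although $C_B$ is positive definite, $\mathrm{EG}(B)$ is disconnected and $R_0(B)\neq0$. Thus Theorems 1(2), 2(4) and 3(2) all fail if tameness is replaced by density of the g-fan.

**Example 8.2 (Theorem 1(1) fails for arbitrary quotients).** Let $A$ be the string algebra with arrows
$$a_1:1\to2,\quad a_2:2\to3,\quad a_3:3\to1,\quad b:1\to3,\quad c:3\to2,$$
whose only nonzero paths of length at least two are $a_1a_2$, $a_2a_3$ and $a_3a_1$. Paths are read from left to right.

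Consider the Brauer graph with three parallel edges $1,2,3$ and a pendant edge $4$. Give it multiplicity one and cyclic orders $(1,2,3)$ and $(1,3,2,4)$. Then $A$ is the quotient of its Brauer graph algebra by $e_4$ and $bc$. By Theorem 4, $\mathrm{EG}(A)$ is connected.

The complex $U=(P_2\xrightarrow{a_1}P_1)$ is presilting, since $\operatorname{Hom}(P_2,P_1)=ka_1$. Its wide subcategory in (P5) consists of the representations on which $a_1$ is invertible. The simple objects of this subcategory are $S_3$ and the two-dimensional module $L$ supported on $a_1$.

Their syzygies are $\Omega L=S_3^2$ and $\Omega S_3=L\oplus S_2$. Since $\operatorname{Hom}(P_1,S_3)=0=\operatorname{Hom}(P_3,L)$, we get
$$\dim\operatorname{Ext}^1(L,S_3)=2=\dim\operatorname{Ext}^1(S_3,L).$$
The reduction algebra therefore has two arrows in each direction, so $\mathcal F_A(U)$ is disconnected. In particular, this string algebra does not have the reachable-in-face property of [FGLZ].
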